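\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the 3/5-conjecture in the domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{domination game}, Dominator and Staller take turns choosing vertices of a graph, each of which has to dominate some vertex for the first time, until the chosen vertices form a dominating set. Dominator wants this set to be small and Staller wants it to be large. Versteegen proved the conjecture of Kinnersley, West and Zamani that on a graph with $n$ vertices, none of them isolated, Dominator can finish within $3n/5$ moves. We give a short, self-contained proof of this theorem.
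\end{abstract}

\maketitle

\section{Introduction}

The \emph{game domination number} $\gamma_g(G)$ of a graph $G$, introduced by Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}, is the length of an optimally played domination game on $G$ in which Dominator has the first move. We write $\gamma_g'(G)$ for the length when Staller moves first.

Kinnersley, West and Zamani \cite{KWZ} showed that $\gamma_g(G)\leq\lceil 7n/10\rceil$ for isolate-free graphs of order $n$, and conjectured that the true bound is $3n/5$. Their estimate was lowered to $2n/3$ by Bujt\'as \cite{Bdegree} and by Henning and Kinnersley \cite{HK}, and then to $5n/8$ by Bujt\'as \cite{Bgeneral}. Henning and Kinnersley also settled the case of minimum degree at least two, while forests were studied in \cite{KWZ,Bforests,MP}. The full conjecture was proved by Versteegen \cite{V}.

\begin{theorem}[Versteegen]\label{thm:main}
Every isolate-free graph $G$ on $n$ vertices satisfies $\gamma_g(G)\leq 3n/5$.
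\end{theorem}

The path on five vertices attains this bound. As in \cite{V}, the argument also covers the game started by Staller.

\begin{corollary}\label{cor:staller}
Every isolate-free graph $G$ on $n$ vertices satisfies $\gamma_g'(G)\leq (3n+2)/5$.
\end{corollary}

The proof in \cite{V}, which is the only one we know of, has eleven phases.\footnote{We follow the arXiv version of \cite{V}.} Six of them form an opening that removes dangerous configurations near the leaves one kind at a time, under a changing system of coloring axioms, and the endgame needs a long case analysis.

In this paper, we give a simpler proof. Its main new ingredient is a marking rule (Phase~1) that treats the dangerous configurations together, without classifying them. The marks tell us directly how to do the final count. In addition, one table of weights replaces the coloring axioms, and undominated cycles need no separate treatment.

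The framework is not ours. The use of vertex weights is due to Bujt\'as \cite{Bforests,Bdegree}, and our Phase~3 is essentially the first phase of \cite{Bgeneral}. From \cite{V} we take the relaxed game, the reductions in Lemma~\ref{lem:structure} and the numerical values of the weights. Safe parents, the reply to a leaf move, the idea of playing one pendant path and saving another, the moves of Phase~2, the four-move sequences of Phase~5 and the strategy of Phase~6 are also adapted from there. Everything we use is proved below.

\section{Preliminaries}

\subsection{Terminology}
We write D for Dominator and S for Staller. Playing a vertex \emph{dominates} it and its neighbors. A vertex is \emph{white} if it is not yet dominated, and \emph{playable} if it is white or has a white neighbor.

A \emph{leaf} is a vertex of degree one, and its neighbor is its \emph{parent}. A vertex that is neither a leaf nor a parent is \emph{inner}. These three notions refer to the graph and do not change during the game. For a parent $p$, let $U(p)$ be the set of its neighbors that are not leaves.

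\subsection{Reductions}
In the \emph{relaxed game}, D may play any vertex, even an unplayable one, and S may pass. Passes do not count as moves. Let $g(G)$ be the least number of moves within which D, moving first, can force the relaxed game on $G$ to end.

\begin{proposition}\label{prop:main}
Every isolate-free graph $G$ on $n$ vertices satisfies $g(G)\leq 3n/5$.
\end{proposition}

The next observation is an instance of the imagination strategy of \cite{BKR}.

\begin{observation}\label{obs:restart}
Suppose that D is to move in the ordinary or the relaxed game on an isolate-free graph, and let $H$ be the subgraph induced by the playable vertices. Then $H$ is isolate-free, and D can finish within $g(H)$ further moves.
\end{observation}

\begin{proof}
A white vertex keeps all its neighbors in $H$, and every other vertex of $H$ has a white neighbor. Let D imagine a new relaxed game on $H$ and follow an optimal strategy for it, substituting any legal move in the real game when the prescribed one is illegal. Every vertex dominated in the imagined game is then dominated in the real one. Hence the moves of S can be copied to the imagined game, and the real game ends no later.
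\end{proof}

Proposition~\ref{prop:main} therefore implies Theorem~\ref{thm:main}. It also implies Corollary~\ref{cor:staller}, because at most $n-1$ vertices are playable after the first move of S.

\begin{lemma}\label{lem:structure}
A counterexample $G$ to Proposition~\ref{prop:main} with the fewest vertices has the following properties.
\begin{enumerate}[label=(\roman*)]
\item No component is a single edge.
\item Every parent has exactly one leaf.
\item No vertex is adjacent to three parents of degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise D plays on the rest of the graph, regards a move of S in the edge as a pass, and plays in the edge at the end if necessary. This gives $g(G)\leq 3(n-2)/5+1\leq 3n/5$.

(ii) By playing a parent of two leaves, D makes three vertices unplayable. If S replies with a move, she makes a fourth unplayable. By Observation~\ref{obs:restart},
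\[
g(G)\leq\max\{1+3(n-3)/5,\ 2+3(n-4)/5\}\leq 3n/5.
\]

(iii) Suppose that $u$ is adjacent to three such parents, and call each of them together with its leaf an \emph{arm}. Form $H$ by deleting the three arms and attaching a new leaf $v$ to $u$. Let D follow an optimal strategy on $H$, playing $u$ in $G$ whenever it asks for $v$. Moves of S outside the arms are copied to $H$, and her moves in the arms are treated as follows.
\begin{itemize}
\item If $u$ has been played, the move counts as a pass.
\item If $u$ has not been played and all arms were untouched, D answers with the parent in a second arm, which dominates $u$. Neither move is copied.
\item If $u$ has not been played and S moves in the third arm, the move is copied as $v$.
\end{itemize}
An arm that receives a move is unplayable by the next turn of S. Every vertex other than $v$ that is dominated in $H$ is dominated in $G$. Moreover, $v$ stays white until $u$ or the third arm is played in $G$, after which all three parents are dominated. Thus the copied moves are legal, and when the game on $H$ ends, only the leaves of untouched arms are white. Each arm costs exactly one move in total, so $g(G)\leq g(H)+3\leq 3(n-5)/5+3=3n/5$.
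\end{proof}

\section{Core elements of the proof}

From now on we consider the relaxed game on an isolate-free graph $G$ of order $n$ with properties (i)--(iii). It suffices to show that $g(G)\leq 3n/5$.

\subsection{Weights, levels and rounds}
A parent is \emph{live} if its leaf is white. In particular, every white parent is live. A live parent $p$ is \emph{closed} if $U(p)$ contains no white vertex. Two live parents $p$ and $q$ are \emph{twins} if some inner vertex is the only white vertex of $U(p)$ and also the only white vertex of $U(q)$. A live parent is \emph{safe} if it is closed or has a twin. Note that a safe parent is never adjacent to a white parent.

In Phase~1 we will permanently \emph{mark} some vertices and \emph{reserve}, for each marked vertex $u$, an adjacent parent $y(u)$. This will be done so that
\begin{equation}\label{eq:marks}
\begin{gathered}
\text{every marked vertex $u$ is dominated and has no white leaf,}\\
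\text{and all vertices of $U(y(u))$ are marked.}
\end{gathered}
\end{equation}
In particular, a white reserved parent is closed.

For a dominated playable vertex $v$, put
\[
r(v)=\begin{cases}
5&\text{if $v$ is adjacent to a white leaf and to a white parent,}\\
4&\text{if $v$ is adjacent to a white leaf or a white parent, but not both,}\\
3&\text{if $v$ has at least two white neighbors, all of them inner,}\\
2&\text{if $v$ has exactly one white neighbor, and it is inner.}
\end{cases}
\]
At \emph{level} $b\in\{6,5,4,2\}$, vertices have the following weights.
\begin{center}
\begin{tabular}{l|c}
Vertex & Weight\\ \hline
white, not reserved & $6$\\
white, reserved & $\min\{6,10-b\}$\\
dominated safe parent & $4$\\
any other dominated playable vertex $v$ & $\max\{b,r(v)\}$\\
unplayable & $0$
\end{tabular}
\end{center}
Let $\Phi_b$ be the total weight. Initially $\Phi_6=6n$.

\begin{lemma}\label{lem:levels}
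In every position, $\Phi_6\geq\Phi_5\geq\Phi_4\geq\Phi_2$.
\end{lemma}

\begin{proof}
Only a white reserved parent $y(u)$ can gain weight when the level is lowered. It gains one point in each of the first two steps, and by \eqref{eq:marks} the vertex $u$ loses one point in each of them.
\end{proof}

A move \emph{earns} the amount by which it decreases the total weight at the current level. A \emph{round} is a sequence of moves that starts with a move of D and after which D is to move or the game is over. It is \emph{paid} if its moves earn at least $10$ points on average. We will divide the game into paid rounds, lowering the level only between rounds. By Lemma~\ref{lem:levels}, the game then has at most $6n/10$ moves.

\begin{lemma}\label{lem:round}
Let the level be $b\in\{6,5,4\}$. If $b=4$, assume that no two white parents are adjacent.
\begin{enumerate}[label=(\roman*)]
\item Unless a move is the leaf of a parent with a twin, it increases no weight, and each vertex that it newly dominates loses at least $6-b$ points.
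\item If a move of D earns at least $14$ points, he can complete it to a paid round.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A closed parent stays closed until it becomes unplayable. Two twins stay twins until one of their leaves is played or their common white neighbor is dominated, and in the latter case they become closed or unplayable. As $r$ never increases, no dominated vertex gains weight. A newly dominated vertex drops from $10-b$ to at most $4$ if it is reserved, and from $6$ to at most $b$ otherwise. For $b=4$, the assumption rules out $r=5$ here.

(ii) Suppose that S plays the leaf of a parent $p$ with a twin $q$. Then D answers with $q$. The position is now the same as if $p$ and $q$ had been played, so by (i) these two moves earn at least $2(4+6)=20$ points. We repeat this as long as S makes such moves.

Any other move $v$ of S earns at least $6$ points. This is clear if $v$ has weight $6$ or a white leaf. Otherwise $v$ is dominated and has weight at least $b$, and a newly dominated neighbor supplies $6-b$. The round ends with such a move, with a pass, or with the end of the game, and it is paid in each case.
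\end{proof}

\subsection{An overview of the phases}
The obstacle is already visible on the path with five vertices. If only its middle vertex $u$ is dominated, then $\Phi_2=28$, although three moves are still needed. So D has to deal with vertices like $u$ while the level is $6$, where dominating $u$ does not lower its weight. He plays one of the parents next to $u$, and we reserve the other. Phase~1 applies this step wherever possible, disregarding the vertices that have been treated before.

Phases~2 and~3 bring the level down while making all white parents closed. Phases~4 and~5 use greedy moves and short sequences to reach a rigid position. In Phase~6, the marks show that this position has enough weight to pay for the rest of the game.

\section{The phases in detail}

Each phase has an end condition, which is tested at its start and after each of its rounds.

\subsection*{Phase 1}
The level is $6$. For a white parent $p$, let $F(p)$ be the set of unmarked vertices in $U(p)$. It contains all white vertices of $U(p)$. If $F(p)=\{u\}$, we call $p$ a \emph{private parent} of $u$. The phase ends when no move earns $14$ or more points and no vertex with a private parent is adjacent to a second white parent.

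For a vertex $u$ with a private parent, let $T(u)$ consist of
\begin{itemize}
\item the private parents of $u$, and
\item the white parents $p$ with $F(p)=\{u,z\}$ for some $z\neq u$, provided that another white parent $q$ satisfies $F(q)\setminus\{u\}=\{z\}$.
\end{itemize}

\begin{observation}\label{obs:three}
Suppose that no move earns $14$ or more points, and that $u$ has a private parent $y$. Then $u$ has no white leaf and $|T(u)|\leq 3$.
\end{observation}

\begin{proof}
The members of $T(u)$ are not reserved, so they have weight $6$. Every non-leaf neighbor of a white parent also has weight $6$, since it is not safe. If $u$ had a white leaf, playing $u$ would make $y$ dominated and closed, and would earn $6+6+2$ points. Hence $u$ has no white leaf, and so it is dominated or inner.

Let $p\in T(u)$ have $F(p)=\{u,z\}$, with $q$ as above. Then $z\neq y$, because $p\notin F(y)$. Playing $z$ would make $p$ dominated, and either closed or a twin of $y$. By the same count, $z$ has no white leaf, and so it too is dominated or inner. Consequently, playing $u$ would make $p$ closed or a twin of $q$.

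Thus playing $u$ would make every member of $T(u)$ dominated and safe. This earns at least $6+2|T(u)|$ points, whence $|T(u)|\leq 3$.
\end{proof}

When a vertex is marked, it will \emph{claim} at most two adjacent parents. Claims do not affect weights, and a parent may be claimed more than once. We maintain that
\begin{equation}\label{eq:invariant}
\text{no vertex has three unclaimed private parents.}
\end{equation}
This holds initially by Lemma~\ref{lem:structure}, and only a new mark can destroy it.

If some move earns at least $14$ points, D plays it. Otherwise, take a vertex $u$ that has a private parent and is adjacent to a second white parent, and proceed as follows.

\medskip
\noindent\textbf{Marking rule.} Choose a private parent $y$ of $u$, unclaimed if possible. Choose a white parent $x\neq y$ adjacent to $u$: an unclaimed private parent of $u$ if possible, failing that a member of $T(u)$, and failing that any. D plays $x$. We mark $u$, reserve $y(u)=y$, and let $u$ claim the members of $T(u)\setminus\{x\}$.
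\medskip

By Observation~\ref{obs:three}, this respects \eqref{eq:marks}, and $u$ claims at most two parents. To check \eqref{eq:invariant}, suppose that a vertex $z$ has at least two private parents afterwards. Those that have only just become private belonged to $T(u)\setminus\{x\}$, so they are claimed. Hence $z$ has gained no unclaimed private parent.

Together with the reservation, the move earns $12$ points from $x$ and its leaf and $2$ points from $y$. So every round of this phase is paid by Lemma~\ref{lem:round}.

No marks or claims are made after this phase, and the following holds for the rest of the game.

\begin{observation}\label{obs:claims}
Let $p$ be a white parent.
\begin{enumerate}[label=(\roman*)]
\item If $F(p)=\{u\}$, then $u$ has no white leaf and is adjacent to no other white parent.
\item If $F(p)=\emptyset$, $u\in U(p)$ and $p\neq y(u)$, then $p$ is claimed by a vertex of $U(p)\setminus\{u\}$.
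\end{enumerate}
\end{observation}

\begin{proof}
Part (i) follows from the end condition and Observation~\ref{obs:three}. For (ii), note that $p$ was claimed by the last vertex of $U(p)$ to be marked. If this was $u$, then $p$ was a private parent of $u$ chosen neither as $x$ nor as $y$. By \eqref{eq:invariant} and the order of preference in the rule, $p$ had been claimed already.
\end{proof}

\subsection*{Phase 2}
The level is $5$, and the phase ends when no two white parents are adjacent.

Let $p$ and $q$ be adjacent white parents. Neither is closed, so neither is reserved. If $U(p)$ contains a white vertex other than $q$, then D plays $p$ and earns at least $6+6+1+1$ points. Otherwise he plays $q$, which makes $p$ dominated and closed and earns at least $6+6+2$ points. Lemma~\ref{lem:round} completes the round.

\subsection*{Phase 3}
The level is $4$, and the phase ends when all white parents are closed.

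D plays a white parent that is not closed. This earns at least $6+6+2$ points, and Lemma~\ref{lem:round} completes the round.

\subsection*{Phase 4}
The level is $2$ from now on. The phase ends when no white vertex has two white neighbors.

Every white vertex now has weight $6$, every dominated playable vertex $v$ has weight $r(v)$, and no weight ever increases. Since white parents are closed, the white neighbors of a white inner vertex are inner. Upon being dominated, therefore, a leaf loses $6$ points, a parent loses at least $2$, and an inner vertex loses at least $3$. An inner vertex loses at least $4$ if it is left with at most one white neighbor.

It follows that every legal move earns at least $6$ points, with one possible exception: playing a vertex of weight $2$ whose white neighbor has two or more white neighbors. Such a move earns at least $5$ points.

If some move earns at least $15$ points, D plays it, and any reply completes a paid round. Suppose that there is no such move. Then no white vertex has three white neighbors, as playing it would earn $6+3\cdot 3$ points. Hence playing a white vertex with two white neighbors earns $6+4+4$ points from these three vertices, and so changes no other weight. D makes such a move.

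We claim that S has no exceptional reply. Suppose that $v$ now has weight $2$ and that its white neighbor $z$ has two white neighbors. Before the move of D, the vertex $v$ was not white, or $z$ would have had three white neighbors. So $v$ had weight $2$ already, and playing $z$ would have earned $14+2$ points, a contradiction. Thus the round is paid.

\subsection*{Phase 5}
Call a dominated vertex \emph{loose} if it has exactly one white neighbor and this neighbor is a parent. Call a move \emph{quiet} if it earns at least $12$ points and every move of S in reply either earns at least $8$ points or leaves a loose vertex. The phase ends when D has neither a quiet move nor a move earning $14$ or more points.

Every legal move now earns at least $6$ points, so a move earning $14$ starts a paid round. A quiet move does too. Indeed, if the reply earns less than $8$ points, D plays the white parent next to a loose vertex and earns at least $6+6+4=16$. The round thus earns at least $12+8$ points in two moves or $12+6+16+6$ points in four. It is also paid if it is cut short by a pass or by the end of the game.

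We now describe the position at the end of the phase. The white vertices induce disjoint edges and isolated vertices, and we call the latter \emph{singles}. Playing either end of a white edge earns $12$ points from the edge alone. A dominated playable vertex $v$ has \emph{type} $(\ell,a,c)$ if its white neighbors are $\ell$ leaves, $a$ parents and $c$ inner vertices. Playing $v$ earns at least
\begin{equation}\label{eq:type}
r(v)+6\ell+2a+4c
\end{equation}
points from $v$ and these neighbors, and $2$ more for each inner single among them.

\begin{observation}\label{obs:types}
Only the following types can occur:
\[
(1,0,0),\ (1,1,0),\ (0,2,0),\ (0,3,0),\ (0,4,0),\ (0,2,1),\ (0,0,1),\ (0,0,2).
\]
The vertices of type $(0,0,1)$ are exactly the neighbors of the inner singles.
\end{observation}

\begin{proof}
The only other types for which \eqref{eq:type} is less than $14$ are $(0,1,0)$ and $(0,1,1)$. For these, playing the adjacent white parent would earn at least $12+2$ points. Similarly, no vertex of type $(0,0,1)$ is adjacent to a white edge.

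Let $z$ be an inner single. Playing a neighbor of $z$ of type $(0,2,1)$ would earn $14$ points. So all neighbors of $z$ have type $(0,0,1)$ or $(0,0,2)$, and each of them loses weight when $z$ is dominated. As $z$ has at least two neighbors, playing one of type $(0,0,2)$ would earn at least $13+1$ points.
\end{proof}

We call the vertices of type $(0,2,0)$ \emph{links}, and those of type $(0,3,0)$ or $(1,1,0)$ \emph{hubs}.

\begin{observation}\label{obs:rigid}
For every white parent $p$, exactly one vertex of $U(p)$ is a link, and all others are hubs. Every white inner vertex is a single.
\end{observation}

\begin{proof}
Suppose that $U(p)$ contains no link. We show that playing $p$ is quiet. After this move, every dominated playable vertex is adjacent to a single or has at least two white neighbors, so playing it earns at least $8$ points by \eqref{eq:type}. Playing in a white edge earns at least $12$ points, and playing an inner single earns at least $10$. Finally, playing a single leaf either makes its parent unplayable, which earns $10$ points, or makes its parent loose. As no quiet move exists, $U(p)$ contains a link.

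Next, a move that earns at least $12$ points and leaves two loose vertices is quiet, since a reply that makes both unplayable earns at least $8$. Thus $U(p)$ does not contain two links, or playing $p$ would be quiet.

Suppose that $v$ has type $(0,4,0)$ or $(0,2,1)$, so that \eqref{eq:type} equals $12$. Consider the links of two white parents adjacent to $v$. If playing $v$ makes one of these links unplayable, it earns at least $16$ points. Otherwise the links are distinct and both become loose, so the move is quiet. Both cases are impossible, and the first assertion follows.

If two white inner vertices were adjacent, each of them would have a dominated neighbor, and the only type left for it is $(0,0,2)$. Whether or not these two neighbors coincide, playing in the white edge would earn at least $12+2$ points.
\end{proof}

\subsection*{Phase 6}
This phase is one round, which lasts until the game ends. Suppose that there are $k$ links and $s$ singles. By Observation~\ref{obs:rigid}, the white vertices are $2k$ parents, their leaves and the $s$ singles.

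D plays a white parent whenever there is one, and any white vertex otherwise. At most $2k+s$ moves newly dominate a vertex that is not a parent. Any other move is made by S, dominates a white parent, and directly follows a move in which D played another white parent. There are at most $k$ such moves, so the round has at most $3k+s$ moves. It remains to show that at its start
\begin{equation}\label{eq:final}
\Phi_2\geq 30k+10s.
\end{equation}

Let every marked hub give $2$ points to each white parent it has claimed, and let every unmarked hub give $1$ point to each adjacent white parent. A hub of type $(0,3,0)$ gives away at most its $4$ points. A hub of type $(1,1,0)$ is unmarked by \eqref{eq:marks}, so it keeps $4$ of its $5$ points. Hence a single leaf and its parent still hold $6+4$ points. An inner single and its neighbors hold at least $6+2+2$ points, and by Observation~\ref{obs:types} these neighbors are adjacent to no other white vertex. This accounts for $10s$.

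A link $u$, its two white parents and their leaves have total weight $28$. So it suffices to show that the two parents together receive at least $2$ points. By Observations~\ref{obs:claims}(i) and~\ref{obs:rigid}, no white parent $p$ has $|F(p)|=1$.

If $u$ is unmarked, each of its two white parents is therefore adjacent to an unmarked hub and receives a point. If $u$ is marked, let $p$ be one of the two with $p\neq y(u)$. Then either $F(p)$ contains two unmarked hubs, or $F(p)=\emptyset$ and $p$ is claimed by a hub by Observation~\ref{obs:claims}(ii). In both cases $p$ receives at least $2$ points.

This proves \eqref{eq:final}, and with it Proposition~\ref{prop:main}. \qed

\section{Concluding remarks}

For a graph without leaves, Lemma~\ref{lem:structure} is not needed, the first three phases are empty, and only the types $(0,0,1)$ and $(0,0,2)$ appear in Observation~\ref{obs:types}. What remains is a proof of the theorem of Henning and Kinnersley \cite{HK} that uses just three nonzero weights: $6$ for a white vertex, $3$ for a dominated vertex with several white neighbors, and $2$ for a dominated vertex with one.

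The questions about extremal graphs raised in \cite{V} are not addressed here. If a graph with properties (i)--(iii) of Lemma~\ref{lem:structure} has $\gamma_g(G)=3n/5$, then S must be able to hold every round to exactly $10$ points per move, with no weight lost when the level is lowered. This may be a useful starting point for them.

\end{document}
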